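# A short proof of rank additivity for Hankel tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li proved that tensor rank is additive on the direct sum of a complex Hankel tensor and an arbitrary complex tensor of the same order. We give a short proof from first principles, using Bézout's identity for binary forms, interpolation, and Rado's theorem on independent representatives. The exact formula for the rank of a Hankel tensor, which Li's proof takes as an input, comes out as a by-product. The proof allows modes of unequal dimensions and, with one step changed, works over every infinite field.

## 1. Introduction

The rank $r(T)$ of a tensor is the least number of simple tensors with sum $T$. A tensor $H$ of order $m$ is *Hankel* if its entries have the form
$$H_{j_1\dots j_m}=h_{j_1+\dots+j_m}\qquad(0\le j_i\le d_i).$$
The usual definition takes $d_1=\dots=d_m=n-1$. We call this the *cubical* case.

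**Theorem 1.** *Let $m\ge3$, let $H$ be a complex Hankel tensor of order $m$, and let $T$ be any complex tensor of order $m$. Then*
$$r(H\oplus T)=r(H)+r(T).$$

### Previous results

Strassen [15] asked whether rank is additive on all direct sums. This holds in special cases [2, 5] and fails in general, as Shitov showed [13].

The cubical case of Theorem 1 is the main theorem of Li [6, Theorem 2.1]. Li's proof imports two results from a manuscript of Holden [4]: the exact rank formula for cubical Hankel tensors, and a Kneser-type inequality for products of subspaces in a commutative algebra. It then:

- models $H$ on a Frobenius algebra;
- derives a partition lower bound from the idempotents of a stabilizer algebra;
- proves a dimension estimate for projections of polynomial subspaces;
- combines these in a case analysis that bounds the rank of every one-mode restriction of $H$;
- converts that bound into additivity by matroid union.

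Li later proved the cubical case over $\mathbb R$ [7, Theorem 2.1]. That development (Sections 3–6 of [7]) goes through moment algebras, apolar lifting, a block analysis of decompositions, and again a restriction estimate. These are the only earlier proofs I know.

### What is new

Sections 2–4 give a complete proof of Theorem 1. It needs no restriction estimate, no product inequality or splitting theorem, and no previously known lower bound on tensor rank. Its two classical ingredients, due to Sylvester and Rado, are reproved in a few lines each.

Section 5 is not needed for Theorem 1. It records two further results of the same argument:

- Holden's rank formula and the equality of rank and symmetric rank, which was conjectured by Nie and Ye [10]. Li's corollaries on symmetric rank follow.
- Theorem 1 over every infinite field, which includes the real additivity theorem of [7].

To my knowledge, the theorem is new for unequal dimensions and for fields other than $\mathbb R$ and $\mathbb C$. The separate border rank theorems of [6] are not treated here.

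### The idea, and credit

Take a shortest decomposition of $H\oplus T$, and choose a maximal set $F$ of its terms subject to a counting condition. By Rado's theorem, all terms in $F$ can be deleted by a substitution that preserves $T$. It remains to show $r(H)\le|F|$.

If $F$ is small, every way of deleting it produces multiples of one binary form $g$ attached to $H$. This forces each prime power in $g$ into a subspace where the counting condition holds with equality. The count in such a subspace pays for computing the corresponding part of $H$ by interpolation.

The substitution in Step 1 below is that of [6, Proposition 3.3], which builds on [2]. A statement close to Lemma 2(b) appears in [7, Section 4]. Lemma 4 is the classical interpolation algorithm for multiplication modulo a polynomial; see [16]. The counting condition comes from Dilworth truncation in matroid theory [8, 1]. The same count appears in the splitting theorem of Lovitz and Petrov [9]; see also [14]. No theorem from these papers is assumed.

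## 2. Binary forms

Assume $H\ne0$, since otherwise there is nothing to prove. Order the modes so that $d_m$ is the largest $d_i$, and put
$$k=m-1,\qquad D=d_1+\dots+d_m.$$
Let $S_e$ be the space of forms of degree $e$ in $x,y$, with $S_{-1}=0$. Define $L\in S_D^*$ by $L(x^jy^{D-j})=h_j$. Then $H$ is the multilinear form
$$H(p_1,\dots,p_m)=L(p_1\cdots p_m),\qquad p_i\in S_{d_i}.$$
Thus $H\in A_1\otimes\dots\otimes A_m$, where $A_i=S_{d_i}^*$. A product of spaces of forms means the span of the products.

A nonzero form is *apolar* if $L$ vanishes on all its multiples in $S_D$. Constants are not apolar, and all nonzero forms of degree $D+1$ are.

We use Bézout's identity in the following form. If $a\in S_\alpha$ and $b\in S_\beta$ are nonzero and coprime, then
$$aS_{e-\alpha}+bS_{e-\beta}=S_e\qquad\text{for }e\ge\alpha+\beta-1.\tag{1}$$
Indeed, the two summands intersect in $abS_{e-\alpha-\beta}$, so their sum has dimension $e+1$.

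**Lemma 2.**

(a) *If $u,v$ are apolar and $\deg\operatorname{lcm}(u,v)\le D+1$, then $\gcd(u,v)$ is apolar.*

(b) *Let $P_i\subseteq S_{d_i}$, for $1\le i\le k$, be nonzero subspaces such that $H$ vanishes on $P_1\times\dots\times P_k\times S_{d_m}$. Then $f=\prod_i\gcd(P_i)$ is apolar, and $\deg f\le\sum_i\operatorname{codim}P_i$.*

*Proof.* (a) Put $w=\gcd(u,v)$. Apply (1) to $u/w$ and $v/w$ with $e=D-\deg w$, and multiply by $w$.

(b) Write $P_i=\gcd(P_i)\,Q_i$ with $Q_i\subseteq S_{e_i}$. Since $\dim P_i\le e_i+1$, we have $\deg\gcd(P_i)=d_i-e_i\le\operatorname{codim}P_i$.

The space $Q_i$ contains two coprime forms: take any nonzero $a\in Q_i$, and choose $b$ outside the finitely many proper subspaces of $Q_i$ consisting of multiples of an irreducible factor of $a$. So (1) gives $Q_iS_e=S_{e+e_i}$ for every $e\ge d_m$. Applying this $k$ times yields $P_1\cdots P_kS_{d_m}=fS_{D-\deg f}$, and $L$ vanishes on this space. ∎

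**Lemma 3** (Sylvester; see [3]). *Let $g$ be an apolar form of least degree $\rho$, and put $\rho'=D+2-\rho$. Every apolar form of degree less than $\rho'$ is a multiple of $g$. Moreover, $L$ is a linear combination of $\rho'$ point evaluations, so $r(H)\le\rho'$.*

*Proof.* If $f$ is apolar and $g\nmid f$, then $\gcd(f,g)$ is not apolar. By Lemma 2(a),
$$\deg f\ge\rho'+\deg\gcd(f,g).\tag{2}$$
This proves the first claim.

Apolarity is given by $D+1-e$ linear equations on $S_e$. Taking $e=\rho-1$ shows $\rho\le\rho'$. For $e=\rho'$ there are $\rho-1$ equations, while the multiples of $g$ have codimension $\rho$. So some apolar $f\in S_{\rho'}$ is not a multiple of $g$, and by (2) it is coprime to $g$.

Choose a multiple $g'\in S_{\rho'}$ of $g$ that is coprime to $f$. The rational function $f/g'$ on $\mathbb P^1$ has finitely many critical values, so some $f-\lambda g'$ has $\rho'$ distinct roots. This form is apolar, so $L$ kills every form vanishing at those roots. Hence $L$ is a combination of the evaluations there. Each evaluation contributes one simple tensor to $H$. ∎

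Put $A=A_1\oplus\dots\oplus A_k$, omitting the last mode. For a subspace $W\subseteq A$, define
$$c(W)=\dim W-(k-1).$$
For a nonconstant form $u$, let $Z_i(u)\subseteq A_i$ be the space of functionals that vanish on all multiples of $u$ in $S_{d_i}$. Its dimension is $\min(d_i+1,\deg u)$. Put $Z(u)=Z_1(u)\oplus\dots\oplus Z_k(u)$, so that
$$c(Z(u))=1+\sum_{i=1}^k\min(d_i,\ \deg u-1).\tag{3}$$
The annihilator of an intersection is the sum of the annihilators. Therefore
$$Z(uv)=Z(u)+Z(v)\qquad\text{for coprime }u,v.\tag{4}$$
Define $\operatorname{cost}(g)$ as the minimum of $\sum_j c(Z(g_j))$ over all factorizations $g=g_1\cdots g_\tau$ into pairwise coprime nonconstant forms.

**Lemma 4** (Interpolation). *If $g$ is apolar, then $r(H)\le\operatorname{cost}(g)$.*

*Proof.* Fix such a factorization. Change coordinates so that $y\nmid g$, and set $y=1$. Forms become polynomials in $x$, and each $g_j$ keeps its degree.

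Let $p_{ij}$ be the remainder of $p_i$ modulo $g_j$. By (3), the product $p_{1j}\cdots p_{kj}$ has degree less than $c(Z(g_j))$. It is therefore a linear function of its values at $c(Z(g_j))$ fixed points. Each value is a product of $k$ linear forms, one in each of $p_1,\dots,p_k$.

By the Chinese remainder theorem, the remainder $q$ of $p_1\cdots p_k$ modulo $g$ is a linear function of all these values. Apolarity gives $H(p_1,\dots,p_m)=L(qp_m)$. So $H$ is a sum of $\sum_jc(Z(g_j))$ simple tensors. ∎

## 3. Independent representatives

**Lemma 5** (Rado [12]). *Let $(C_\ell)_{\ell\in F}$ be a finite family of finite sets of vectors. Suppose that for every $J\subseteq F$, the set $C_J=\bigcup_{\ell\in J}C_\ell$ spans a space of dimension at least $|J|$. Then there is a linearly independent family of representatives $v_\ell\in C_\ell$.*

*Proof* (standard; see [11]). Delete vectors from the sets as long as the hypothesis persists. It suffices to show that only singletons remain. Suppose $C_\ell$ still contains two vectors $v\ne v'$. Neither can be deleted, so there are $J,J'\subseteq F\setminus\{\ell\}$ such that
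$$U=\langle C_J,\ C_\ell\setminus\{v\}\rangle,\qquad U'=\langle C_{J'},\ C_\ell\setminus\{v'\}\rangle$$
satisfy $\dim U\le|J|$ and $\dim U'\le|J'|$. But $\dim(U+U')\ge|J\cup J'|+1$ and $\dim(U\cap U')\ge|J\cap J'|$. Adding gives a contradiction. ∎

A *frame* is a $k$-dimensional subspace $\langle x_1,\dots,x_k\rangle\subseteq A$ with $0\ne x_i\in A_i$. Let
$$X_\ell=\langle a_{\ell1},\dots,a_{\ell k}\rangle\qquad(\ell\in E)$$
be a finite family of frames. For $F\subseteq E$ and a subspace $W\subseteq A$, put $F(W)=\{\ell\in F:X_\ell\subseteq W\}$. Call $F$ *sparse* if
$$|F(W)|\le c(W)\qquad\text{whenever }\dim W\ge k-1.$$
The empty set is sparse. Fix an inclusion-maximal sparse set $F$, and use the following terms.

- A subspace $W$ is *tight* if $|F(W)|=c(W)$. A *block* is an inclusion-maximal tight subspace.
- A *selection* is the span $Y$ of $|F|$ linearly independent vectors, one chosen from $\{a_{\ell1},\dots,a_{\ell k}\}$ for each $\ell\in F$. It has the form $Y=Y_1\oplus\dots\oplus Y_k$ with $Y_i\subseteq A_i$.

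Selections exist by Lemma 5. Indeed, for nonempty $J\subseteq F$, the space $W=\sum_{\ell\in J}X_\ell$ satisfies $|J|\le c(W)\le\dim W$.

**Lemma 6.**

(a) *Every $X_\ell$ with $\ell\in E$ lies in a block.*

(b) *Two blocks $W,W'$ with $\dim(W\cap W')\ge k-1$ are equal. In particular, distinct blocks have disjoint sets $F(W)$.*

(c) *A frame $X=\langle x_1,\dots,x_k\rangle$ lies in a block if and only if every selection contains some $x_i$.*

*Proof.* (a) If $\ell\in F$, then $X_\ell$ is itself tight. Otherwise $F\cup\{\ell\}$ violates sparsity at some $W$. This $W$ is tight and contains $X_\ell$. Every tight subspace lies in a block.

(b) Sparsity applies to $W\cap W'$, so
$$\begin{aligned}|F(W+W')|&\ge|F(W)|+|F(W')|-|F(W\cap W')|\\&\ge c(W)+c(W')-c(W\cap W')=c(W+W').\end{aligned}$$
Thus $W+W'$ is tight, and maximality gives $W=W'$.

(c) Suppose $X$ lies in a block $W$, and let $Y$ be a selection. Then $\dim(Y\cap W)\ge|F(W)|=\dim W-k+1$, so $Y\cap X\ne0$. Taking components in the $A_i$ shows that $Y$ contains some $x_i$.

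Suppose instead that $X$ lies in no block. For each $J\subseteq F$, the space $W=X+\sum_{\ell\in J}X_\ell$ is not tight, so
$$|J|\le c(W)-1=\dim(W/X).$$
Lemma 5, applied in $A/X$, gives a selection $Y$ with $Y\cap X=0$. ∎

## 4. Proof of Theorem 1

Let $T\in B_1\otimes\dots\otimes B_m$. Take a decomposition of length $N=r(H\oplus T)$:
$$H\oplus T=\sum_{\ell=1}^N\ \bigotimes_{i=1}^m(a_{\ell i}+b_{\ell i}),\qquad a_{\ell i}\in A_i,\quad b_{\ell i}\in B_i.$$
Let $E$ be the set of $\ell$ for which $a_{\ell1},\dots,a_{\ell k}$ are all nonzero. Projecting onto the $A_i$ gives
$$H=\sum_{\ell\in E}a_{\ell1}\otimes\dots\otimes a_{\ell m}.\tag{5}$$
Choose a maximal sparse set $F\subseteq E$ as in Section 3. Let $g$ and $\rho'$ be as in Lemma 3.

**Step 1: $r(T)\le N-|F|$.**

Fix a selection. Its chosen vectors are independent, so there are linear maps $\varphi_i:A_i\to B_i$, for $i\le k$, with $\varphi_i(a_{\ell i})=-b_{\ell i}$ whenever $a_{\ell i}$ is the vector chosen for $\ell$. Put $\varphi_m=0$, and apply $a+b\mapsto\varphi_i(a)+b$ in each mode $i$. This sends $H\oplus T$ to $T$ and kills every term indexed by $F$.

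**Step 2: if $|F|<\rho'$, then**
$$g\mid p_1\cdots p_k\quad\text{for every selection }Y\text{ and all }p_i\in Y_i^\perp.\tag{$*$}$$

Here $Y_i^\perp\subseteq S_{d_i}$ is the annihilator of $Y_i$. We may assume that every $p_i$ is nonzero. By Lemma 6(a) and (c), each term of (5) has a factor in some $Y_i$. So $H$ vanishes on $Y_1^\perp\times\dots\times Y_k^\perp\times S_{d_m}$. By Lemma 2(b), the product $p_1\cdots p_k$ has an apolar divisor of degree at most $\dim Y=|F|<\rho'$. By Lemma 3, that divisor is a multiple of $g$.

**Step 3: $(*)$ implies $\operatorname{cost}(g)\le|F|$.**

Let $\pi$ be an irreducible factor of $g$, of multiplicity $\mu$. Fix nonzero $\varepsilon_i\in Z_i(\pi)$, and put $X^\pi=\langle\varepsilon_1,\dots,\varepsilon_k\rangle$. Let $X=\langle x_1,\dots,x_k\rangle$ be any frame obtained from $X^\pi$ by replacing one $\varepsilon_j$ with a nonzero element of $Z_j(\pi^\mu)$. This includes $X^\pi$ itself.

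Suppose some selection $Y$ contains no $x_i$. Then there are $p_i\in Y_i^\perp$ with $x_i(p_i)\ne0$ for all $i$. Hence $\pi^\mu\nmid p_j$, and $\pi\nmid p_i$ for $i\ne j$. This contradicts $(*)$. By Lemma 6(c), therefore, $X$ lies in a block.

Let $W^\pi$ be the block containing $X^\pi$. Since $\dim(X\cap X^\pi)\ge k-1$, Lemma 6(b) shows that the block containing $X$ is also $W^\pi$. Varying $X$ gives
$$Z(\pi^\mu)\subseteq W^\pi.$$

Now group the prime powers of $g$ according to their blocks. By (4), this gives a coprime factorization $g=g_1\cdots g_\tau$ and distinct blocks $W^1,\dots,W^\tau$ with $Z(g_j)\subseteq W^j$. The sets $F(W^j)$ are disjoint, so
$$\operatorname{cost}(g)\le\sum_jc(Z(g_j))\le\sum_jc(W^j)=\sum_j|F(W^j)|\le|F|.$$

**Conclusion.** Steps 2 and 3 show that $\min\{\rho',\operatorname{cost}(g)\}\le|F|$. Together with Lemmas 3 and 4, Step 1, and the trivial bound $N\le r(H)+r(T)$, this gives
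$$r(H)\le\min\{\rho',\operatorname{cost}(g)\}\le|F|\le N-r(T)\le r(H).$$
Equality holds throughout, so $N=r(H)+r(T)$. ∎

## 5. Further consequences

### 5.1. The rank formula and symmetric rank

The last chain of inequalities also proves
$$r(H)=\min\{D+2-\rho,\ \operatorname{cost}(g)\}\tag{6}$$
for nonzero complex Hankel tensors of every format. In the cubical case we recover Holden's theorem [4] and Li's Corollaries 2.2 and 2.3 in [6]. Write $s$ for symmetric rank.

**Corollary 7.** *Let $H\ne0$ be cubical, and let $\sigma$ be the number of distinct roots of $g$ in $\mathbb P^1$. Then*
$$r(H)=s(H)=\min\{D+2-\rho,\ (m-1)\rho-(m-2)\sigma\}.$$
*If $T$ is symmetric of order $m$ and $r(T)=s(T)$, then $s(H\oplus T)=r(H\oplus T)=s(H)+s(T)$.*

*Proof.* Consider a coprime factorization of $g$ with $\tau$ factors, so $\tau\le\sigma$. By (3), a factor of degree at least $n$ costs $k(n-1)+1=D+2-n\ge\rho'$. If there is no such factor, the total cost is $k\rho-(k-1)\tau$. So (6) shows that $r(H)$ is at least the stated minimum.

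Lemma 3 gives $s(H)\le\rho'$. It remains to show $s(H)\le k\rho-(k-1)\sigma$.

Dehomogenize as in Lemma 4. By the Chinese remainder theorem, $L$ is a sum of functionals $q\mapsto[z^{\mu-1}](uq)$, one for each root $\zeta$ of $g$. Here $z=x-\zeta$, the root has multiplicity $\mu$, and $u$ is a polynomial. Minimality of $g$ gives $z\nmid u$, so $u\equiv w^m\pmod{z^\mu}$ for some polynomial $w$.

Let $\tilde p(z)$ be the remainder of $wp$ modulo $z^\mu$, and put $\nu=k(\mu-1)+1$. The only integer in $[0,m(\mu-1)]$ congruent to $\mu-1$ modulo $\nu$ is $\mu-1$. Hence
$$[z^{\mu-1}](up_1\cdots p_m)=\frac1\nu\sum_{\omega^\nu=1}\omega^{1-\mu}\,\tilde p_1(\omega)\cdots\tilde p_m(\omega).$$
This is a symmetric decomposition with $\nu$ terms. Summing over the roots gives the required bound.

The last claim follows from $s(H)+s(T)\ge s(H\oplus T)\ge r(H\oplus T)=r(H)+r(T)$. ∎

### 5.2. Other fields

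**Theorem 8.** *Theorem 1 holds over every infinite field.*

*Proof.* Lemmas 2, 4, 5 and 6 and Steps 1 and 3 hold over any infinite field, and Step 3 applies to any apolar $g$. We need a substitute for Step 2. Put $\delta=d_1+\dots+d_k$.

*Reduction to $|F|<\delta$.* If $F=E$, then $r(H)\le|F|$ by (5), and Step 1 finishes the proof. Otherwise add one index of $E\setminus F$ to $F$. The enlarged set still satisfies Rado's condition, because $c(W)+1\le\dim W$. The argument of Step 1 then gives $r(T)\le N-|F|-1$. Interpolating $p_1\cdots p_k$ at $\delta+1$ points gives $r(H)\le\delta+1$, so we are done if $|F|\ge\delta$.

Assume now that $|F|<\delta$. By Steps 1 and 3 and Lemma 4, it suffices to find an apolar $g$ satisfying $(*)$.

*Colourings.* Consider the blocks $W$ with $F(W)\ne\emptyset$. Their sets $F(W)$ partition $F$. Each such $W$ is spanned by the $X_\ell$ with $\ell\in F(W)$, by sparsity applied to that span. So $W=W_1\oplus\dots\oplus W_k$ with $0\ne W_i\subseteq A_i$, and
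$$|F(W)|=1+\sum_i(\dim W_i-1).\tag{7}$$
For each $i$, choose vectors $v_{\ell i}\in W_i$, for $\ell\in F(W)$, such that any $\dim W_i$ of them span $W_i$.

For a colouring $\chi:F\to\{1,\dots,k\}$, let $P_i(\chi)\subseteq S_{d_i}$ be the annihilator of $\{v_{\ell i}:\chi(\ell)=i\}$. Call $\chi$ *good* if every $P_i(\chi)$ is nonzero. By (7) and the pigeonhole principle, each $W$ has an index $i$ with $P_i(\chi)\subseteq W_i^\perp$. By Lemma 6(a), every term of (5) therefore vanishes on $P_1(\chi)\times\dots\times P_k(\chi)\times S_{d_m}$. So for good $\chi$, the form $f_\chi=\prod_i\gcd P_i(\chi)$ is apolar by Lemma 2(b).

By Lemma 2(a), an apolar form of degree at most $D$ has a *least* apolar divisor, which divides all the others and is unique up to a scalar. Let $g_\chi$ be the least apolar divisor of $f_\chi$.

*The form $g_\chi$ does not depend on $\chi$.* Say that colour $i$ *has room* if it has fewer than $d_i$ members. Some colour always has room, since $|F|<\delta$. Let $\chi'$ arise from a good $\chi$ by moving one index into a colour with room. Then there are nonzero $p_i\in P_i(\chi)\cap P_i(\chi')$ for all $i$. So $\chi'$ is good, and both $g_\chi$ and $g_{\chi'}$ equal the least apolar divisor of $p_1\cdots p_k$.

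Fix a colouring $\chi^*$ with at most $d_i$ members of each colour $i$. It is good, and it can be reached from any good colouring by such moves. To see this, take a misplaced index $\ell$ and put $i=\chi^*(\ell)$. While colour $i$ has no room, it contains a misplaced index, which we move to a colour with room. Then move $\ell$ to colour $i$. Correctly placed indices never move, so repeating this reaches $\chi^*$. Thus every $g_\chi$ equals $g:=g_{\chi^*}$.

*Verification of $(*)$.* Let $Y$ be a selection and let $p_i\in Y_i^\perp$ be nonzero. By (7) and the pigeonhole principle, each $W$ has an index $i$ with $W_i\subseteq Y_i$. Give all of $F(W)$ that colour. The resulting colouring $\chi$ satisfies $p_i\in P_i(\chi)$ for every $i$. Hence it is good, and $g\mid f_\chi\mid p_1\cdots p_k$. ∎

## References

1. D. Antolini, S. Dewar and S. Tanigawa, *Dilworth truncations and Hadamard products of linear spaces*, arXiv:2508.04798 (2025).
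2. J. Buczyński, E. Postinghel and F. Rupniewski, *On Strassen's rank additivity for small three-way tensors*, SIAM J. Matrix Anal. Appl. 41 (2020), 106–133.
3. G. Comas and M. Seiguer, *On the rank of a binary form*, Found. Comput. Math. 11 (2011), 65–78.
4. S. Holden, *Exact rank of complex Hankel tensors*, repository manuscript TR-14, Open Problems in Numerical Linear Algebra (2026). Cited as reported in [6].
5. J. Ja'Ja' and J. Takche, *On the validity of the direct sum conjecture*, SIAM J. Comput. 15 (1986), 1004–1020.
6. J. Li, *Rank and border rank additivity of complex tensors with a Hankel summand*, arXiv:2610.24982 (2026).
7. J. Li, *Rank additivity and Comon's conjecture for real Hankel tensors*, arXiv:2611.13823 (2026).
8. L. Lovász, *Flats in matroids and geometric graphs*, in Combinatorial Surveys, Academic Press, 1977, 45–86.
9. B. Lovitz and F. Petrov, *A generalization of Kruskal's theorem on tensor decomposition*, Forum Math. Sigma 11 (2023); arXiv:2103.15633.
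10. J. Nie and K. Ye, *Hankel tensor decompositions and ranks*, SIAM J. Matrix Anal. Appl. 40 (2019), 486–516.
11. J. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011.
12. R. Rado, *A theorem on independence relations*, Quart. J. Math. 13 (1942), 83–89.
13. Y. Shitov, *Counterexamples to Strassen's direct sum conjecture*, Acta Math. 222 (2019), 363–379.
14. S. Sivan, *Polynomial-time tensor decomposition under the Kruskal condition and the Lovitz–Petrov generalization*, arXiv:2609.13693 (2026).
15. V. Strassen, *Vermeidung von Divisionen*, J. Reine Angew. Math. 264 (1973), 184–202.
16. S. Winograd, *Some bilinear forms whose multiplicative complexity depends on the field of constants*, Math. Systems Theory 10 (1977), 169–180.
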